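\documentclass[10pt,a4paper]{article}

\usepackage{amsmath,amssymb,amsthm,paralist}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}

\numberwithin{equation}{section}

\newcommand{\m}{\mathcal{M}}
\newcommand{\pl}[2]{\frac{\partial #1}{\partial #2}}
\newcommand{\lap}{\Delta}
\newcommand{\ep}{\varepsilon}

\title{\bf A Short Proof of Uniqueness for\\
Instantaneously Complete Ricci flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle
\parskip=8pt

\begin{abstract}
We give a short proof of Topping's theorem that an instantaneously complete
Ricci flow on a surface is determined by its initial metric, with no assumption
on curvature, growth or topology. We apply the maximum principle once, to the
time average of the logarithm of the ratio of two flows. The proof quotes only
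Chen's lower curvature bound and the Laplacian comparison theorem. It needs no
uniformisation, no existence theory and no earlier case of uniqueness.
\end{abstract}

\section{Introduction}
\label{intro}

On a surface $\m$, Hamilton's Ricci flow \cite{ham3D} is the equation
\begin{equation}
\label{RFeq}
\pl{}{t}g(t)=-2K_{g(t)}\,g(t),
\end{equation}
where $K$ denotes Gauss curvature. A solution, smooth on $\m\times[0,T]$, is
called \emph{instantaneously complete} if $g(t)$ is complete for every
$t\in(0,T]$. The initial metric may be incomplete, and the curvature may be
unbounded at every time. Our surfaces have no boundary and need not be
orientable. We lose nothing by taking them to be connected.

Giesen and Topping \cite{GT2} constructed such a flow from every smooth initial
metric. Uniqueness was proposed in \cite{JEMS} and proved in special cases in
\cite{JEMS, GT1, GT2}. Topping \cite[Theorem 1.1]{Top} then proved it in
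general, and it is his theorem that we reprove here.

\begin{thm}[Main Theorem]
\label{mainthm}
If two instantaneously complete Ricci flows $g(t)$ and $\bar g(t)$,
$t\in[0,T]$, on an arbitrary surface $\m$ agree at $t=0$, then they agree for
every $t\in[0,T]$.
\end{thm}

The proof in \cite{Top} first orders the two flows, using the maximally
stretched solution constructed in \cite{GT2}. It then splits into three cases by
the Uniformisation theorem. The sphere is covered by uniqueness on closed
manifolds \cite{ham3D}, and the plane by \cite{GT2}, which builds on an estimate
of Rodriguez, V\'azquez and Esteban \cite{RVE}. On the disc, Chen's curvature
estimate \cite{chen} and Yau's Schwarz lemma \cite{Yau73} bound the flows from
below, and a weighted area estimate with a delicately chosen cut-off function
finishes the argument.

We treat all surfaces at once, and quote only the following two results.
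\begin{compactenum}[(A)]
\item
\emph{Chen's estimate} \cite[Corollary 2.3(i)]{chen}. If a smooth Ricci flow on
a surface is complete for all $t\in[a,b]$, then
$K_{g(t)}\geq-\frac{1}{2(t-a)}$ for $t\in(a,b]$.
\item
\emph{Laplacian comparison} (see e.g.\ \cite{calabi}). On a complete surface
with $K\geq-1$, the distance $d$ from a point $q$ satisfies $\lap d\leq\coth d$
away from $q$ and its cut locus.
\end{compactenum}
Statement (A) concerns a single flow, and comes from localising the maximum
principle for $\pl{K}{t}=\lap K+2K^2$. Both results are already needed in
\cite{Top}, the second inside Yau's Schwarz lemma.

The idea is to use the final metric of one of the flows as the background. By
(A), the complete metric $h=\frac{1}{2T}g(T)$ has curvature at least $-1$, and
$g(t)\geq 2t\,h$. Write $\bar g=e^wg$, and let $A$ be the average of $w$ over
the time interval $[0,t]$. Wherever $A>0$ and $\pl{A}{t}\geq0$, we will find
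that
$$\lap_h A\geq 2(e^A-1).$$
This is the differential inequality in Ahlfors' proof of the Schwarz lemma
\cite{ahlfors}, and his barrier forces $A\leq0$. Since the barrier blows up at
the edge of a ball, the behaviour of $\bar g$ at infinity never enters.

Several of these ingredients have a history. The potential $\int_0^tw\,ds$ is a
standard tool for uniqueness of K\"ahler Ricci flow. Fan \cite{fan}, Chau, Li
and Tam \cite[Theorem 2.1]{CLT} and Lee \cite{lee} use it under assumptions that
control the ratio of the two flows. Topping and Yin \cite{TY} use potentials,
and the monotonicity of $g(t)/t$ that follows from (A), to treat measures as
initial data; their proof invokes Theorem \ref{mainthm}. For the fast diffusion
equation $u_t=\lap u^m$, Grillo, Muratori and Punzo \cite{GMP}, following Herrero
and Pierre \cite{HP}, prove uniqueness by integrating in time to reach an
elliptic inequality of Keller--Osserman type. The extension of Ahlfors' lemma to
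complete metrics with a lower curvature bound is due to Yau \cite{Yau73}.

The closest work we know is that of Huang and Peng \cite{HuangPeng} on
instantaneously complete Chern-Ricci flows in any dimension, which also combines
potentials, Chen's estimate and Laplacian comparison. They assume that the
initial metric is dominated by a complete reference metric that satisfies a
lower curvature bound and a positivity condition. They bound each potential from
above and from below, and then apply a further maximum principle to the
difference. What we add is the choice of $h$ and the direct comparison of $A$
with Ahlfors' barrier. These make preliminary bounds, and any hypothesis on the
initial metric, unnecessary on surfaces.

\section{Applications of the method}

Our argument uses the completeness of only one flow at a time. A small variation
therefore shows that an instantaneously complete flow stays above every Ricci
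flow in its conformal class that starts below it (Theorem \ref{compthm}). This
is the maximally stretched property, which in \cite{Top} is obtained by
identifying the flow with the one constructed in \cite{GT2}.

The argument is also local. Suppose a second flow $e^wg$ with the same initial
metric is defined only near the closed $g(T)$-ball of radius $\rho$ about $p$.
Then, whatever it does at the edge of that ball, Lemma \ref{keylemma} gives
$$\frac1T\int_0^Tw(p,s)\,ds\leq 2\log\coth\frac{\rho}{\sqrt{8T}},$$
and the right-hand side decays exponentially in $\rho/\sqrt T$.

\section{Proof of the uniqueness of Theorem \ref{mainthm}}

By \eqref{RFeq}, a Ricci flow stays in the conformal class of its initial
metric. Two flows with the same initial metric thus differ by a smooth positive
factor, which we control as follows.

\begin{lemma}[Interior potential estimate]
\label{keylemma}
Let $g(t)$, $t\in[0,T]$, be an instantaneously complete Ricci flow on $\m$. Let
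$B$ be the open ball of radius $R>0$ about $p\in\m$ with respect to
$h:=\frac{1}{2T}g(T)$. Suppose that $G(t)=e^{w}g(t)$, $t\in[0,T]$, is any Ricci
flow on a neighbourhood of $\overline B$ with $G(0)=g(0)$. Then for all
$t\in[0,T]$,
\begin{equation}
\label{mainest}
\int_0^tw(p,s)\,ds\leq 2t\log\coth\frac R2.
\end{equation}
\end{lemma}

To deduce Theorem \ref{mainthm}, take $G=\bar g=e^wg$ and let $R\to\infty$. This
gives $\int_0^tw(p,s)\,ds\leq0$ for all $p$ and $t$. Exchanging $g$ and $\bar g$
replaces $w$ by $-w$, so the integral vanishes identically. Differentiating in
$t$ gives $w\equiv0$, as required.

\section{Proof of the interior potential estimate, Lemma \ref{keylemma}}
\label{proof_interior}

We use the following barrier, whose properties are checked in Section
\ref{barrier_sect}. When $(\m,h)$ is the hyperbolic plane, $e^fh$ is the
complete hyperbolic metric on $B$, as in \cite{ahlfors}.

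\begin{prop}[Barrier function]
\label{barrierprop}
Let $(\m,h)$ be a complete surface with $K_h\geq-1$, let $r$ be the distance
from $p\in\m$, and let $R>0$. On $B=\{r<R\}$, the continuous function
$$f:=2\log\frac{\sinh R}{\cosh R-\cosh r}$$
has the following properties:
\begin{compactenum}[(i)]
\item
$f\geq f(p)=2\log\coth\frac R2>0$;
\item
each sublevel set $\{f\leq c\}$ is compact;
\item
if $\psi$ is smooth and $\psi-f$ has a local maximum at $x\in B$, then
$\lap_h\psi\leq2(e^f-1)$ at $x$.
\end{compactenum}
\end{prop}

\begin{proof}[Proof of Lemma \ref{keylemma}]
Applying (A) on $[a,T]$ and letting $a\downarrow0$ gives
$K_{g(t)}\geq-\frac1{2t}$. In particular $K_h\geq-1$, so Proposition
\ref{barrierprop} applies to $h$. Write $g=Uh$ and $G=Vh$. Since
$\pl{}{t}\log U=-2K_{g(t)}\leq\frac1t$, the ratio $U/t$ is nonincreasing in $t$.
It equals $2$ at $t=T$, so
\begin{equation}
\label{Ulower}
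U\geq2t.
\end{equation}
With respect to $h$, equation \eqref{RFeq} reads
$\pl{U}{t}=\lap_h\log U-2K_h$, and likewise for $V$. Subtracting gives
\begin{equation}
\label{weq}
\lap_hw=\pl{}{t}(V-U).
\end{equation}
Now consider the time average
$$A(x,t):=\frac1t\int_0^tw(x,s)\,ds,$$
which extends continuously to $\overline B\times[0,T]$ with $A(\cdot,0)=0$.
Because $V=U$ at $t=0$, integrating \eqref{weq} yields
\begin{equation}
\label{Aeq}
\lap_hA=\frac{V-U}{t}=\frac Ut\,(e^w-1).
\end{equation}

We claim that $A\leq f$ on $B\times[0,T]$; at $p$, this is \eqref{mainest}.
Suppose not. As $A$ is bounded on the compact set $\overline B\times[0,T]$,
properties (i) and (ii) show that $A-f$ attains a positive maximum at some
$(x_0,t_0)\in B\times(0,T]$. At that point $0\leq t\pl{A}{t}=w-A$, and therefore
$$w\geq A>f>0.$$
By \eqref{Ulower} and \eqref{Aeq}, we then have $\lap_hA>2(e^f-1)$ at
$(x_0,t_0)$. This contradicts (iii) with $\psi=A(\cdot,t_0)$.
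\end{proof}

\section{Estimating $\lap_h f$}
\label{barrier_sect}

We now prove Proposition \ref{barrierprop}. Write $f=F(r)$ and
$\eta=\cosh R-\cosh r$. The function $F$ is smooth and even on $(-R,R)$, and
increases to infinity on $[0,R)$. This gives (i), and also (ii) because closed
balls in $(\m,h)$ are compact. From $F'=\frac{2\sinh r}{\eta}$ we compute
\begin{equation}
\label{ODE}
F''+F'\coth r=\frac{4\eta\cosh r+2\sinh^2r}{\eta^2}
=\frac{2(\sinh^2R-\eta^2)}{\eta^2}=2(e^F-1).
\end{equation}

If $x=p$ in (iii), then $f$ is smooth near $x$, and
$\lap_h\psi\leq\lap_hf=2F''(0)$ at $x$. Letting $r\downarrow0$ in \eqref{ODE}
shows that $2F''(0)=2(e^{F(0)}-1)$, as required.

If $x\neq p$, we avoid the cut locus by Calabi's trick \cite{calabi}. Let $q$
lie at distance $\ep\in(0,r(x))$ from $p$ on a minimising geodesic from $p$ to
$x$. Then $x$ is not in the cut locus of $q$, so $r_\ep:=\ep+d_h(q,\cdot)$ is
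smooth near $x$, with unit gradient. Moreover $r_\ep\geq r$, with equality at
$x$. Hence $\psi-F(r_\ep)$ also has a local maximum at $x$, where (B) gives
$$\lap_h\psi\leq F''(r)+F'(r)\coth(r-\ep).$$
Letting $\ep\downarrow0$ and using \eqref{ODE} proves (iii). The proof of
Theorem \ref{mainthm} is complete. \qed

\section{Further refinements}

Replacing $w$ by $w_+:=\max\{w,0\}$ allows the initial metrics to be merely
ordered.

\begin{lemma}
\label{stronger_lemma}
In Lemma \ref{keylemma}, keep the assumption that $G=e^wg$, but weaken
$G(0)=g(0)$ to $G(0)\leq g(0)$. Then for all $t\in[0,T]$,
$$\int_0^tw_+(p,s)\,ds\leq2t\log\coth\frac R2.$$
\end{lemma}

\begin{proof}
Both \eqref{Ulower} and \eqref{weq} still hold. Redefine
$A:=\frac1t\int_0^tw_+\,ds$. This function is differentiable in $t>0$, and
extends continuously by zero to $t=0$. If $A\leq f$ fails, then as in Section
\ref{proof_interior}, $A-f$ attains a positive maximum at some
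$(x_0,t_0)\in B\times(0,T]$, and there $w=w_+\geq A>f>0$. Set
$$E:=\{s\in(0,t_0)\ :\ w(x_0,s)>0\},\qquad
\psi(x):=\frac1{t_0}\int_Ew(x,s)\,ds.$$
Then $\psi$ is smooth, and $\psi\leq A(\cdot,t_0)$ with equality at $x_0$. Thus
$\psi-f$ has a maximum at $x_0$.

The Lipschitz function $s\mapsto(V-U)_+(x_0,s)$ on $[0,t_0]$ vanishes at $s=0$.
By \eqref{weq}, its derivative is $\lap_hw(x_0,s)$ on $E$, and this derivative
is zero almost everywhere outside $E$. Hence, evaluating at $(x_0,t_0)$,
$$\lap_h\psi=\frac{(V-U)_+}{t_0}=\frac{U}{t_0}\,(e^w-1)>2(e^f-1),$$
which contradicts Proposition \ref{barrierprop}(iii).
\end{proof}

Letting $R\to\infty$ recovers the comparison principle of \cite{GT2, Top}.

\begin{thm}
\label{compthm}
Let $g(t)$ and $G(t)$, $t\in[0,T]$, be conformally equivalent Ricci flows on a
surface $\m$. If $g(t)$ is instantaneously complete and $G(0)\leq g(0)$, then
$G(t)\leq g(t)$ for every $t\in[0,T]$.
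\end{thm}

\end{document}
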